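\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}(\kappa,\tau)}
\newcommand{\HR}{\mathbb{H}^2\times\mathbb{R}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stable Surfaces of Supercritical Mean Curvature]
{Stable Surfaces of Supercritical Mean Curvature in Homogeneous Three-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conjecture that $\HR$ contains no complete stable surface of constant mean curvature $H>\frac12$, and its counterpart in the homogeneous spaces $\E$. The known range is $H>1/\sqrt3\approx0.577$, up to an improvement of unspecified size. We prove the conjecture for $H\geq\sqrt{26}/10\approx0.5099$, and in $\E$ with $\kappa<4\tau^2$ whenever $4H^2+\kappa\geq\frac1{25}(4\tau^2-\kappa)$. In this range we obtain a distance estimate for stable surfaces and show that complete surfaces of finite index are compact. For every supercritical $H$, we prove the conjecture for surfaces of subexponential area growth. The proof introduces a drift term in the stability inequality and removes it as one does for marginally outer trapped surfaces. The conjecture remains open for $\frac12<H<\sqrt{26}/10$.
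\end{abstract}

\maketitle

\section{Introduction}
A surface of \textit{constant mean curvature} $H$, or \textit{$H$-surface}, is \textit{stable} if its Jacobi operator is non-negative. Deciding which $H$ allow a complete stable $H$-surface in a given $3$-manifold is a basic problem, since such surfaces arise as limits in compactness arguments.

In this paper the ambient space is the simply connected homogeneous manifold $\E$, which fibers over the surface of constant curvature $\kappa$ with bundle curvature $\tau$. We always assume
\begin{equation}\label{standing}
\kappa<4\tau^2 .
\end{equation}
This covers $\HR=\mathbb{E}(-1,0)$, the Heisenberg space $\mathrm{Nil}_3=\mathbb{E}(0,\tau)$, the universal cover of $\mathrm{SL}_2(\mathbb{R})$, and the Berger spheres with long fibers. The remaining spaces $\E$ have non-negative scalar curvature, and their stable surfaces are well understood \cite{MPR08}.

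The mean curvature is called \textit{supercritical} if $4H^2+\kappa>0$. When $4H^2+\kappa\leq0$, vertical cylinders and entire graphs give complete stable $H$-surfaces. It is conjectured that there are none when $H$ is supercritical, see Meeks, P\'erez, and Ros \cite{MPR08} and Manzano, P\'erez, and Rodr\'iguez \cite{MaPR11}. In $\HR$ this is the range $H>\frac12$.

Nelli and Rosenberg \cite{NR06} proved nonexistence in $\HR$ for $H>1/\sqrt3$. Rosenberg \cite{R06} proved it in $\E$ for $3H^2>\tau^2-\kappa$, that is, for
\begin{equation}\label{old}
4H^2+\kappa>\tfrac13\,(4\tau^2-\kappa).
\end{equation}
This bound is dictated by the scalar curvature of the ambient space. Meeks, P\'erez, and Ros \cite{MPR08} showed that it can be lowered by a small, unspecified amount. In another direction, the conjecture was proved for parabolic surfaces in \cite{MaPR11}. To our knowledge these are the best earlier results.

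Our starting point is the treatment of stable marginally outer trapped surfaces (MOTS) by Alaee, Lesourd, and Yau \cite[Sections 4 and 5]{ALY}. The stability operator of a MOTS has a drift $W$. Following Galloway and Schoen \cite{GS06}, they remove it by completing a square. They then draw global conclusions from the theory of the operators $-\Delta+aK-c$ in \cite{FS80,MPR08}. The Jacobi operator of an $H$-surface has no drift. We introduce one on purpose, built from the vertical Killing field, because its divergence controls the terms that the scalar curvature argument loses. This gives the following results.\\

\noindent\textbf{1. A distance estimate and nonexistence of complete stable surfaces.} Suppose that
\begin{equation}\label{new}
4H^2+\kappa\geq\tfrac1{25}\,(4\tau^2-\kappa).
\end{equation}
In Theorem \ref{thmmain}, we prove that every stable $H$-surface $\Sigma$ in $\E$ satisfies
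\begin{equation}
\dist(p,\partial\Sigma)\leq\frac{C}{\sqrt{H^2+\tau^2}}\qquad\text{for all }p\in\Sigma,
\end{equation}
with a universal constant $C$, and that $\Sigma$ cannot be complete without boundary. We do not assume embeddedness, and we make no assumption on topology, conformal type, or area growth. The conditions \eqref{old} and \eqref{new} compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
 & \eqref{old} & \eqref{new} & conjecture\\ \hline
$\HR$ & $|H|>0.577\ldots$ & $|H|\geq0.5099\ldots$ & $|H|>0.5$\\
$\mathrm{Nil}_3$ & $|H|>|\tau|/\sqrt3$ & $|H|\geq|\tau|/5$ & $H\neq0$\\
Berger spheres, all $H$ & $4\tau^2/\kappa<4$ & $4\tau^2/\kappa\leq26$ & no restriction
\end{tabular}
\end{center}
\vspace{.3cm}

\noindent\textbf{2. Compactness of surfaces of finite index.} In Theorem \ref{thmindex}, we show that a complete $H$-surface of finite index satisfying \eqref{new} is compact. Espinar and Mira \cite{EM26} recently classified the closed weakly stable $H$-surfaces of $\mathrm{Nil}_3$. In Corollary \ref{cornil}, we extend their classification to complete surfaces with $|H|\geq|\tau|/5$.\\

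\noindent\textbf{3. A spectral estimate in the whole supercritical range.} In Theorem \ref{thmspec}, we bound from below the bottom of the spectrum and the exponential area growth of any complete stable $H$-surface with $4H^2+\kappa>0$. This proves the conjecture for surfaces of subexponential area growth, and recovers the supercritical part of the theorem on parabolic surfaces in \cite{MaPR11}.\\

We do not prove the conjecture in full. It remains open when $0<4H^2+\kappa<\frac1{25}(4\tau^2-\kappa)$, for surfaces of exponential area growth whose Laplacian has a spectral gap.

\section{The Jacobi operator and the angle function}\label{Sec2}
Let $\Sigma$ be a connected two-sided $H$-surface immersed in $\E$, with unit normal $N$, shape operator $S$, and $2H=\operatorname{tr}S$. We denote by $g$ the induced metric, by $K$ its Gauss curvature, and by $J$ the rotation by $\pi/2$ in $T\Sigma$. The Jacobi operator is
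\begin{equation}
L=\Delta+q,\qquad q=|S|^2+\mathrm{Ric}(N,N).
\end{equation}
\begin{definition}
The surface $\Sigma$ is \emph{stable} if
\begin{equation}\label{stab}
\int_\Sigma\left(|\nabla\varphi|^2-q\varphi^2\right)d\mu\geq0
\end{equation}
for all smooth $\varphi$ with compact support in the interior of $\Sigma$. It is \emph{weakly stable} if \eqref{stab} holds for those $\varphi$ with $\int_\Sigma\varphi\,d\mu=0$. Its \emph{index} is the supremum of the dimensions of spaces of test functions on which the form in \eqref{stab} is negative definite.
\end{definition}

Split the vertical unit Killing field along $\Sigma$ as $\xi=T+\nu N$. Then $\nu$ is the \textit{angle function}, $|T|^2=1-\nu^2$, and $L\nu=0$ because $\xi$ is Killing. We use the structure equations of Daniel \cite{D07}:
\begin{equation}\label{structure}
\begin{gathered}
\nabla_XT=\nu\,(SX-\tau JX),\qquad d\nu(X)=-\langle SX-\tau JX,T\rangle,\\
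K=\det S+\tau^2+(\kappa-4\tau^2)\nu^2,\qquad \mathrm{Ric}(N,N)=\kappa-2\tau^2-(\kappa-4\tau^2)\nu^2 .
\end{gathered}
\end{equation}

Our statements are invariant under scaling. By \eqref{standing} we may therefore normalize $4\tau^2-\kappa=1$, and we do so in all proofs. Assume that $H$ is supercritical and set
\begin{equation}
m=2\sqrt{H^2+\tau^2},\qquad s=\nu^2,\qquad t=1-\nu^2 .
\end{equation}
Then $m^2=1+(4H^2+\kappa)>1$, and \eqref{new} reads $m^2\geq\frac{26}{25}$.

The first part of the next lemma is the sister correspondence of \cite{D07}, written in a convenient frame.

\begin{lemma}\label{lemformulas}
There is a smooth tangent vector field $V$ on $\Sigma$ with the following properties.
\begin{enumerate}[(a)]
\item We have $\Div V=m\nu$. At each point of $\Sigma$ there are an orthonormal basis $e_1,e_2$ and real numbers $x,y$ such that
\begin{equation}\label{frame}
V=\sqrt t\,e_1,\qquad \nabla\nu=-\sqrt t\,(xe_1+ye_2),
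\end{equation}
and, with $Y=x^2+y^2$,
\begin{equation}\label{qK}
q=2Y-2mx+m^2-t,\qquad K=mx-Y-s .
\end{equation}
\item If $\rho=\sqrt{A+B\nu^2}$ for constants $A,B>0$, then
\begin{equation}\label{rhoLrho}
\rho L\rho=Aq+\frac{AB}{\rho^2}\,tY .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The operator $R=\frac2m(H+\tau J)$ is a rotation by a constant angle, hence parallel. Let $\mathring S=S-H\,\mathrm{Id}$ and define
\begin{equation*}
V=RT,\qquad \widetilde S=R(S-\tau J)=\tfrac m2\,\mathrm{Id}+R\mathring S .
\end{equation*}
Since $R\mathring S$ is symmetric and trace-free, with the same norm as $\mathring S$, the operator $\widetilde S$ is symmetric and
\begin{equation*}
\operatorname{tr}\widetilde S=m,\qquad\det\widetilde S=\det S+\tau^2,\qquad|\widetilde S|^2=|S|^2+2\tau^2 .
\end{equation*}
Thus \eqref{structure} becomes
\begin{equation*}
\nabla_XV=\nu\widetilde SX,\qquad\nabla\nu=-\widetilde SV,\qquad K=\det\widetilde S-s,\qquad q=|\widetilde S|^2-t .
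\end{equation*}
The first equation gives $\Div V=m\nu$. Choose the basis so that $V=\sqrt t\,e_1$; any basis will do if $t=0$. In this basis
\begin{equation*}
\widetilde S=\begin{pmatrix}x&y\\y&m-x\end{pmatrix}
\end{equation*}
for some $x,y$, and \eqref{frame} and \eqref{qK} follow.

(b) Using $\Delta\nu=-q\nu$, we compute
\begin{equation*}
\begin{split}
\rho L\rho&=\tfrac12\Delta\rho^2-|\nabla\rho|^2+q\rho^2\\
&=B\left(|\nabla\nu|^2-qs\right)-\frac{B^2s}{\rho^2}|\nabla\nu|^2+q(A+Bs)=Aq+\frac{AB}{\rho^2}|\nabla\nu|^2 ,
\end{split}
\end{equation*}
and $|\nabla\nu|^2=tY$ by \eqref{frame}.
\end{proof}

\section{Estimates for stable $H$-surfaces}\label{Sec3}
Let $\rho$ be a smooth positive function on a stable $H$-surface. Replacing $\varphi$ by $\rho\varphi$ in \eqref{stab} and integrating by parts gives
\begin{equation}\label{weighted}
\int_\Sigma\rho^2|\nabla\varphi|^2d\mu\geq\int_\Sigma(\rho L\rho)\,\varphi^2d\mu .
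\end{equation}
The following lemma is a weighted form of the symmetrization in \cite{GS06,ALY}. The function $E$ plays the role of the term $|W|^2$ in the stability operator of a MOTS.

\begin{lemma}\label{lemsym}
Let $\Sigma$ be a stable $H$-surface. Let $0<\rho\leq2$ and $f$ be smooth functions, $W$ a smooth vector field, and $\Lambda,c$ constants. Suppose that at each point there is a number $E\geq0$ with
\begin{equation}\label{hyp}
|W|^2\leq(4-\rho^2)E,\qquad \rho L\rho+\Lambda(K-\Delta f)-\Div W\geq E+c .
\end{equation}
Then every smooth $\varphi$ with compact support in the interior satisfies
\begin{equation}\label{concl}
\int_\Sigma\left(4|\nabla\varphi|^2+\Lambda(K-\Delta f)\varphi^2\right)d\mu\geq c\int_\Sigma\varphi^2d\mu .
\end{equation}
\end{lemma}
\begin{proof}
The first inequality in \eqref{hyp} gives $2\varphi\langle W,\nabla\varphi\rangle\leq(4-\rho^2)|\nabla\varphi|^2+E\varphi^2$. Together with the second one, this yields
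\begin{equation*}
\begin{split}
\left(\rho L\rho+\Lambda(K-\Delta f)\right)\varphi^2&\geq\Div(\varphi^2W)-2\varphi\langle W,\nabla\varphi\rangle+(E+c)\varphi^2\\
&\geq\Div(\varphi^2W)-(4-\rho^2)|\nabla\varphi|^2+c\varphi^2 .
\end{split}
\end{equation*}
Integrate over $\Sigma$ and apply \eqref{weighted}.
\end{proof}

\begin{remark}
For $\rho=1$, $\Lambda=1$, $f=0$, and $W=0$, equation \eqref{qK} gives
\begin{equation*}
q+K=Y-mx+m^2-1\geq\tfrac34m^2-1 .
\end{equation*}
The right side is positive exactly when \eqref{old} holds. This is the argument of \cite{R06}.
\end{remark}

We now make a better choice of $\rho$, $f$, and $W$.

\begin{proposition}\label{propkey}
There are a constant $\eta>0$ and a smooth function $F:[-1,1]\to[0,\infty)$, both universal, with the following property. If $4\tau^2-\kappa=1$ and $\Sigma$ is a stable $H$-surface with $m^2\geq\frac{26}{25}$, then \eqref{concl} holds with
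\begin{equation*}
\Lambda=1+\eta,\qquad f=F(\nu),\qquad c=\eta\,m^2 .
\end{equation*}
\end{proposition}
\begin{proof}
The proof has three steps: (1) compute a pointwise identity, (2) complete a square in the second fundamental form, and (3) split off the drift and apply Lemma \ref{lemsym}.\\

\noindent\emph{Step 1. A pointwise identity.} Define
\begin{equation}\label{choices}
\rho^2=\frac{1+11\nu^2}{3},\qquad \ell(\nu)=\frac{5\nu}{7}-\frac{\nu^3}{3},\qquad U=\frac{\nu}{3}\nabla\nu-m\,\ell(\nu)\,V .
\end{equation}
Then $4-\rho^2=\frac{11}3t\geq0$. By Lemma \ref{lemformulas} and $\Delta\nu=-q\nu$,
\begin{equation*}
\begin{split}
\rho L\rho&=\frac q3+\frac{11\,tY}{3(1+11s)},\\
\Div U&=\frac{tY-qs}{3}-m^2\left(\frac{5s}7-\frac{s^2}3\right)+mt\left(\frac57-s\right)x .
\end{split}
\end{equation*}
Substituting \eqref{qK} and collecting terms, we obtain
\begin{equation}\label{identity}
\rho L\rho+K-\Div U=\alpha Y-m\beta x+m^2\left(\frac13+\frac{22s}{21}-\frac{s^2}3\right)-\left(\frac13+s-\frac{s^2}3\right),
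\end{equation}
where
\begin{equation}\label{alphabeta}
\begin{split}
\alpha&=\frac{2(1+s)}3-1-\frac t3+\frac{11t}{3(1+11s)}=\frac{3-10s+11s^2}{1+11s},\\
\beta&=\frac{2(1+s)}3-1+t\left(\frac57-s\right)=\frac{8-22s+21s^2}{21}.
\end{split}
\end{equation}
The last bracket in \eqref{identity} is positive, and $1\leq\frac{25}{26}m^2$. Therefore
\begin{equation}\label{lower}
\rho L\rho+K-\Div U\geq\alpha Y-m\beta x+m^2\gamma,\qquad \gamma=\frac{7+47s-7s^2}{546}.
\end{equation}

\noindent\emph{Step 2. Completing the square.} By Lemma \ref{lemA}, the strict inequalities
\begin{equation*}
\beta>0,\qquad\gamma>\tfrac3{11}\ell^2,\qquad4\alpha\gamma>\beta^2
\end{equation*}
hold for all $\nu\in[-1,1]$. By compactness we can fix a universal $\eta>0$ such that the functions
\begin{equation*}
\alpha_\eta=\alpha-\eta,\qquad\beta_\eta=\beta-\eta,\qquad\gamma_\eta=\gamma-2\eta
\end{equation*}
still satisfy
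\begin{equation}\label{perturbed}
\beta_\eta>0,\qquad\gamma_\eta>\tfrac3{11}\ell^2,\qquad4\alpha_\eta\gamma_\eta>\beta_\eta^2 .
\end{equation}
Let $\Lambda=1+\eta$. Since $s\leq1<m^2$, equation \eqref{qK} gives $\eta K\geq-\eta Y+\eta mx-\eta m^2$. Adding this to \eqref{lower}, we get
\begin{equation*}
\rho L\rho+\Lambda K-\Div U\geq\alpha_\eta Y-m\beta_\eta x+m^2\gamma_\eta+\eta m^2 .
\end{equation*}
Now set
\begin{equation*}
\theta=\frac{\beta_\eta}{2\gamma_\eta},\qquad E=\gamma_\eta\left((m-\theta x)^2+\theta^2y^2\right)\geq0 .
\end{equation*}
Then $\theta$ is a smooth, positive, even function of $\nu$, and
\begin{equation*}
\alpha_\eta Y-m\beta_\eta x+m^2\gamma_\eta=E+\left(\alpha_\eta-\frac{\beta_\eta^2}{4\gamma_\eta}\right)Y\geq E
\end{equation*}
by \eqref{perturbed}. Hence
\begin{equation}\label{square}
\rho L\rho+\Lambda K-\Div U\geq E+\eta m^2 .
\end{equation}

\noindent\emph{Step 3. The drift.} We split $U$ into a gradient and a remainder whose length is controlled by $E$. Define
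\begin{equation}\label{drift}
W=-\ell(\nu)\left(mV+\theta(\nu)\nabla\nu\right),\qquad F(\nu)=\frac1\Lambda\int_0^\nu\left(\frac\sigma3+\ell(\sigma)\theta(\sigma)\right)d\sigma .
\end{equation}
The integrand has the sign of $\sigma$, so $F\geq0$, and $F$ does not depend on $m$. With $f=F(\nu)$ we have $U=\Lambda\nabla f+W$. So \eqref{square} is the second inequality in \eqref{hyp}, with $c=\eta m^2$. Moreover, \eqref{frame} gives
\begin{equation*}
mV+\theta\nabla\nu=\sqrt t\,\left((m-\theta x)e_1-\theta y\,e_2\right).
\end{equation*}
Together with \eqref{perturbed}, this shows that
\begin{equation*}
|W|^2=\frac{\ell^2}{\gamma_\eta}\,tE\leq\frac{11}3\,tE=(4-\rho^2)E ,
\end{equation*}
which is the first inequality in \eqref{hyp}. Lemma \ref{lemsym} now applies.
\end{proof}

\section{Global results for stable $H$-surfaces}\label{Sec4}
For a point $p$ of a Riemannian surface $\Sigma$, we let $\dist(p,\partial\Sigma)$ be the infimum of the lengths of curves that start at $p$ and leave every compact subset of the interior of $\Sigma$. We recall the following estimate.

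\begin{theorem}\label{thmMPR}\cite[Theorem 2.8]{MPR08}
Let $\Sigma$ be a Riemannian surface, and let $a>\frac14$ and $c_0>0$ be constants. If the operator $-\Delta+aK-c_0$ is non-negative on compactly supported functions, then
\begin{equation}
\dist(p,\partial\Sigma)\leq\pi\sqrt{\left(1+\frac1{4a-1}\right)\frac a{c_0}}\qquad\text{for all }p\in\Sigma .
\end{equation}
Here the inequality is meant for $\Sigma$ not closed. If $\Sigma$ is complete without boundary, then it is compact.
\end{theorem}

We begin with a result valid for every supercritical $H$. It also rules out closed stable surfaces. Let $\lambda_1(\Sigma)$ be the bottom of the spectrum of $-\Delta$, and let $|B_r|$ be the area of the intrinsic ball of radius $r$ about a fixed point.

\begin{theorem}\label{thmspec}
Let $\kappa<4\tau^2$ and $4H^2+\kappa>0$. If $\Sigma$ is a complete two-sided stable $H$-surface without boundary in $\E$, then
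\begin{equation}
\lambda_1(\Sigma)\geq\frac{(4H^2+\kappa)^3}{32(H^2+\tau^2)^2},\qquad
\limsup_{r\to\infty}\frac{\log|B_r|}{r}\geq\frac{4H^2+\kappa}{\sqrt{2(H^2+\tau^2)}} .
\end{equation}
In particular, $\Sigma$ cannot be closed, parabolic, or of subexponential area growth.
\end{theorem}
\begin{proof}
Let $\varepsilon^2=m^2-1=4H^2+\kappa$ and $D=\varepsilon^2+\nu^2=m^2-t$, so that $\varepsilon^2\leq D\leq m^2$. Take $\rho=\sqrt D$. By \eqref{qK} and \eqref{rhoLrho},
\begin{equation*}
\frac{\rho L\rho}{\varepsilon^2}=q+\frac{tY}{D}=\frac{m^2+D}{D}\,Y-2mx+D\geq D-\frac{m^2D}{m^2+D}=\frac{D^2}{m^2+D}\geq\frac{\varepsilon^2D}{2m^2},
\end{equation*}
where the first inequality uses $Y\geq x^2$ and minimizes over $x$. Then \eqref{weighted} yields
\begin{equation}\label{gap}
\int_\Sigma D|\nabla\varphi|^2d\mu\geq\frac{\varepsilon^4}{2m^2}\int_\Sigma D\varphi^2d\mu .
\end{equation}
The bounds on $D$ give $\lambda_1(\Sigma)\geq\varepsilon^6/(2m^4)$, which is the first estimate.

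For the second we argue as in Brooks \cite{B81}. Let $r$ be the distance to the fixed point, and let $\sigma>0$ satisfy $2\sigma>\limsup r^{-1}\log|B_r|$. Then $e^{-\sigma r}\in W^{1,2}(\Sigma)$. Since $\Sigma$ is complete, \eqref{gap} holds for this function, and so $\sigma^2\geq\varepsilon^4/(2m^2)$. This gives the second estimate. Finally, closed and parabolic surfaces have $\lambda_1=0$.
\end{proof}

We now prove the main result.

\begin{theorem}\label{thmmain}
There is a universal constant $C$ with the following property. Let $\kappa<4\tau^2$, and let $\Sigma$ be a two-sided stable $H$-surface immersed in $\E$ with
\begin{equation*}
4H^2+\kappa\geq\tfrac1{25}(4\tau^2-\kappa).
\end{equation*}
Then
\begin{equation}\label{distance}
\dist(p,\partial\Sigma)\leq\frac{C}{\sqrt{H^2+\tau^2}}\qquad\text{for all }p\in\Sigma,
\end{equation}
and $\Sigma$ is not complete without boundary. In particular, $\HR$ contains no complete stable $H$-surface with $|H|\geq\sqrt{26}/10$.
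\end{theorem}
\begin{proof}
By Theorem \ref{thmspec}, $\Sigma$ is not closed. Let $\eta$, $\Lambda$, $F$, and $f=F(\nu)$ be as in Proposition \ref{propkey}, and let $F_0=\max F$. Consider the conformal metric $\tilde g=e^{2f}g$. Since $0\leq f\leq F_0$, we have $g\leq\tilde g\leq e^{2F_0}g$. The Dirichlet integral is conformally invariant, and the Gauss curvature of $\tilde g$ satisfies $\tilde K\,d\tilde\mu=(K-\Delta f)\,d\mu$. Hence Proposition \ref{propkey} implies
\begin{equation*}
\int_\Sigma\left(|\tilde\nabla\varphi|_{\tilde g}^2+\frac\Lambda4\tilde K\varphi^2\right)d\tilde\mu\geq\frac{\eta m^2e^{-2F_0}}{4}\int_\Sigma\varphi^2d\tilde\mu .
\end{equation*}
Since $\Lambda=1+\eta>1$, Theorem \ref{thmMPR} applies to $(\Sigma,\tilde g)$ with $a=\Lambda/4$ and $c_0=\eta m^2e^{-2F_0}/4$. It gives
\begin{equation*}
\dist_g(p,\partial\Sigma)\leq\dist_{\tilde g}(p,\partial\Sigma)\leq\frac{\pi\Lambda e^{F_0}}{\eta\,m}.
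\end{equation*}
This is \eqref{distance} with $C=\pi\Lambda e^{F_0}/(2\eta)$. On a complete non-compact surface without boundary, every divergent curve has infinite length. So \eqref{distance} excludes such a surface.

For $\HR$ we have $\kappa=-1$ and $\tau=0$, and the hypothesis is $4H^2\geq\frac{26}{25}$. Two-sidedness is automatic there because $H\neq0$.
\end{proof}

\begin{theorem}\label{thmindex}
Let $\kappa<4\tau^2$ and assume \eqref{new}. Then every complete two-sided $H$-surface of finite index without boundary in $\E$ is compact. In particular, this holds for weakly stable surfaces.
\end{theorem}
\begin{proof}
As observed by Fischer-Colbrie \cite{F85}, there is a compact set $\Omega\subset\Sigma$ such that $\Sigma\setminus\Omega$ is stable. Indeed, otherwise there would be infinitely many test functions with disjoint supports that violate \eqref{stab}.

Apply \eqref{distance} to each component of $\Sigma\setminus\Omega$. Since $\Sigma$ is complete, a divergent curve of finite length in such a component converges to a point of $\Omega$. Thus all of $\Sigma$ lies within a bounded distance of $\Omega$, and $\Sigma$ is compact.

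Finally, every two-dimensional space of test functions contains a non-zero function with zero mean. Hence a weakly stable surface has index at most one.
\end{proof}

Espinar and Mira \cite{EM26} proved that every closed weakly stable constant mean curvature surface immersed in $\mathrm{Nil}_3$ is an embedded rotational sphere. Combining their theorem with Theorem \ref{thmindex}, we obtain the following.

\begin{corollary}\label{cornil}
Every complete weakly stable $H$-surface without boundary immersed in $\mathrm{Nil}_3=\mathbb{E}(0,\tau)$ with $|H|\geq|\tau|/5$ is an embedded rotational sphere.
\end{corollary}

\appendix

\section{Three polynomial inequalities}
Here we verify the inequalities used in Step 2 of Proposition \ref{propkey}.

\begin{lemma}\label{lemA}
For $s\in[0,1]$, let
\begin{equation*}
\alpha=\frac{3-10s+11s^2}{1+11s},\quad\beta=\frac{8-22s+21s^2}{21},\quad\gamma=\frac{7+47s-7s^2}{546},\quad\ell^2=\frac{s(15-7s)^2}{441}.
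\end{equation*}
Then $\beta>0$, $\ \gamma>\frac3{11}\ell^2$, and $\ 4\alpha\gamma>\beta^2$.
\end{lemma}
\begin{proof}
The first inequality holds because $22^2<4\cdot8\cdot21$.

For the second, we expand
\begin{equation*}
\begin{split}
11466\left(\tfrac{11}3\gamma-\ell^2\right)&=77(7+47s-7s^2)-26s(15-7s)^2\\
&=539-2231s+4921s^2-1274s^3\\
&\geq539-2231s+3647s^2 .
\end{split}
\end{equation*}
The last quadratic is positive, since $2231^2=4977361<7862932=4\cdot539\cdot3647$.

For the third, let $P(s)=5733\,(1+11s)(4\alpha\gamma-\beta^2)$. Then
\begin{equation*}
\begin{split}
P(s)&=42(3-10s+11s^2)(7+47s-7s^2)-13(1+11s)(8-22s+21s^2)^2\\
&=50-1594s+22288s^2-80594s^3+123165s^4-63063s^5\\
&=252s^5+(1-s)\left(50-1544s+20744s^2-59850s^3+63315s^4\right).
\end{split}
\end{equation*}
The quartic in the last line equals
\begin{equation*}
(6-120s+250s^2)^2+(14-104s+3344s^2)+150s^3+815s^4 .
\end{equation*}
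It is positive for $s\geq0$, since $104^2<4\cdot14\cdot3344$. Hence $P>0$ on $[0,1]$.
\end{proof}

\end{document}
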